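# Frustration on the Kagomé staircase: Three-coloring ground states for unequal exchange

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Kagomé-staircase layers of Ni₃V₂O₈ and Co₃V₂O₈ have two nearest-neighbor exchange constants, $J_1$ and $J_2$. Their inequality has been thought to remove the macroscopic degeneracy of the Kagomé antiferromagnet. We prove that it does not for classical Heisenberg spins. Whenever $J_2>|J_1|/2$, every three-coloring of the lattice gives an exact ground state, and the same holds throughout the frustrated range of three different couplings. For unequal couplings and matching boundary spins there are no other ground states, so the residual entropy keeps Baxter's value of 0.379 per three-spin cell. No choice of boundary spins gives more than ln 2 per cell. With easy-plane single-ion anisotropy, we find a field at which the three-colorings are the only ground states, while at nearby fields the residual entropy vanishes.

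*PACS*: 75.10.Hk; 75.30.Gw; 75.50.Ee

*Keywords*: A. Kagomé net; D. Geometric frustration; D. Residual entropy

## 1. Introduction

The clearest sign of strong geometric frustration is a number of ground states that grows exponentially with the number of spins. In the classical Kagomé antiferromagnet, the coplanar ground states correspond to the three-colorings of the lattice, which Baxter counted exactly [1–3]. Real Kagomé layers are often distorted, and it is important to know how much of this degeneracy they retain.

Rogado et al. [4] described the magnetism of the Kagomé staircase in Ni₃V₂O₈ and Co₃V₂O₈. Its triangles have two M1–M2 bonds with exchange $J_1$ and one M2–M2 bond with exchange $J_2$. They found several ordering transitions and concluded that the anisotropy of the lattice removes most of the frustration, on the view that a large degeneracy requires high symmetry.

Later theory for the $J_1$–$J_2$ model appeared to support this view. Wang, Vishwanath and Kim [5] and Yavors'kii, Apel and Everts [6] showed that the number of coplanar ground states of an $L\times L$ sample falls to $e^{O(L)}$. Ref. [6] concluded that the residual entropy vanishes, and Ref. [5] that no local move connects two ground states. A flat band of harmonic zero modes survives [5–7], but it describes only infinitesimal displacements. Exponentially many non-coplanar ground states were found numerically for random bonds by Bilitewski, Zhitomirsky and Moessner [8], and a similar regime was found for a distortion with an enlarged cell [9]. We know of no previous proof of a nonzero residual entropy for the $J_1$–$J_2$ model with $|J_1|\ne J_2$.

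Here we raise the ground-state count from $e^{O(L)}$ to $e^{0.379L^2+o(L^2)}$ over the whole frustrated range. The additional states are non-coplanar, so the coplanar counts of Refs. [5,6] remain correct. Our results are theoretical, and we report no new measurements.

We borrow three ideas. Ground states can be pictured as foldings of a triangulated sheet [7,10]. Every triangle has an equilateral orthogonal projection, a classical fact usually attributed to Lhuilier. Finally, Ref. [8] estimated the number of ground states by adding two triangles at a time, with two choices per step. We turn that estimate into a bound and show that the procedure can be solved exactly on the new states.

## 2. Model

The staircase has the same bond graph as the flat Kagomé net. We call the M1 sites A, and label the M2 sites B and C alternately along their chains. For classical unit spins, we consider

$$H=\sum_{\rm triangles}\left(J_{AB}\,\mathbf S_A\!\cdot\!\mathbf S_B+J_{AC}\,\mathbf S_A\!\cdot\!\mathbf S_C+J_{BC}\,\mathbf S_B\!\cdot\!\mathbf S_C\right),\tag{1}$$

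with three nonzero couplings, positive meaning antiferromagnetic. The staircase has $J_{AB}=J_{AC}=J_1$ and $J_{BC}=J_2$.

A *patch* is a finite connected set of triangles. Its *boundary sites* belong to only one of its triangles. The patch $\Lambda_L$ consists of $L\times L$ Kagomé cells, with $2L^2$ triangles and $4L$ boundary sites.

Reversing all spins of one sublattice changes the signs of two couplings. If $J_{AB}J_{AC}J_{BC}<0$, all bonds can thus be made ferromagnetic, and the ground state is collinear and unique up to rotation. Otherwise all three couplings can be made positive, and we assume that this has been done. With $w_A=(J_{AB}J_{AC}/J_{BC})^{1/2}$, and similarly for B and C, Eq. (1) takes the standard form [5]

$$H=\tfrac12\sum_{\rm triangles}\left|w_A\mathbf S_A+w_B\mathbf S_B+w_C\mathbf S_C\right|^2+{\rm const}.\tag{2}$$

If one weight is at least the sum of the other two, the ground state is again collinear and unique up to rotation. In the remaining *frustrated range*, the weights are the sides of a nondegenerate triangle. For the staircase, this range is $J_2>|J_1|/2$.

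In the frustrated range, a ground state is a configuration in which every triangle closes:

$$w_A\mathbf S_A+w_B\mathbf S_B+w_C\mathbf S_C=0.\tag{3}$$

We keep this definition when boundary spins are fixed, so that only configurations of absolute minimum energy are counted. Equation (3) fixes the angle $\theta_{\mu\nu}$ between neighboring spins on sublattices $\mu$ and $\nu$. It equals $\pi$ minus the angle opposite the third side of the triangle of weights. Hence $0<\theta_{\mu\nu}<\pi$, and the three angles sum to $2\pi$.

A *coloring* assigns $k_i\in\{0,1,2\}$ to each site, with three different colors on every triangle. Let $K_L$ be the number of colorings of $\Lambda_L$. Baxter's solution [1] gives the entropy per cell,

$$\sigma=\lim_{L\to\infty}\frac{\ln K_L}{L^2}=\ln\frac{3\,\Gamma(1/3)^3}{4\pi^2}=0.3791\ldots\tag{4}$$

Only this numerical value is taken from the literature. That $\sigma\ge\frac13\ln2$ is elementary. In the $\sqrt3\times\sqrt3$ coloring, one third of the hexagons alternate between colors 1 and 2, and these colors can be exchanged on each such hexagon independently.

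## 3. Results and discussion

We first construct the ground states.

**Theorem 1.** *In the frustrated range, there are real numbers $d>0$ and $\lambda_A,\lambda_B,\lambda_C$ such that*

$$w_\mu^2=d^2+\lambda_\mu^2,\qquad \lambda_A+\lambda_B+\lambda_C=0.\tag{5}$$

*For every coloring of a patch or periodic sample, the configuration*

$$\mathbf S_i=\frac1{w_\mu}\left(d\cos\frac{2\pi k_i}3,\; d\sin\frac{2\pi k_i}3,\;\lambda_\mu\right),\tag{6}$$

*where $\mu$ is the sublattice of site $i$, is a ground state. Different colorings give different states, and at most 12 of them are equivalent under global rotations and reflections.*

*Proof.* Order the weights as $w_1\le w_2\le w_3$. For $0\le d\le w_1$, put

$$f(d)=\sqrt{w_1^2-d^2}+\sqrt{w_2^2-d^2}-\sqrt{w_3^2-d^2}.$$

The strict triangle inequality gives $f(0)>0$, and the ordering gives $f(w_1)\le0$. So $f$ has a zero with $d>0$. Its three terms, with their signs, are the required $\lambda_\mu$.

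By Eq. (5), the vectors in Eq. (6) have unit length. On any triangle, the transverse parts of $w_\mu\mathbf S_i$ have equal length $d$ and lie at 120°, so they cancel. The $z$ parts cancel by Eq. (5). Thus Eq. (3) holds. Since $d>0$, the state determines the coloring.

An orthogonal map between two such states is fixed, up to two choices, by the image of one triangle. That triangle has six colorings, which gives the bound of 12. ∎

Together with the collinear cases of Section 2, this classifies all models of the form (1). The ground states are macroscopically degenerate if and only if the minimum on a single triangle is non-collinear.

For the staircase, the states are explicit. Write $c=J_1/J_2$ and restore the sign of $J_1$, which for $c<0$ reverses the A spins in Eq. (6). Then

$$\begin{aligned}1<|c|<2:&\quad S^z_B=S^z_C=t,\quad S^z_A=-2t/c,\quad t=\sqrt{(c^2-1)/3};\\[2pt] 0<|c|<1:&\quad S^z_B=-S^z_C=\sqrt{1-c^2},\quad S^z_A=0.\end{aligned}\tag{7}$$

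For $1<c<2$, the states are ferrimagnetic along $z$, with moment $\frac23t(1-1/c)$ per spin. For $0<|c|<1$, the chains have Néel order along $z$. In both cases the anisotropy is absorbed by an ordered canting, and the transverse components remain free to follow any coloring. Near $J_1=J_2$, the canting grows as $|J_1-J_2|^{1/2}$, so it does not appear in a power series about a coplanar state.

In the positive-coupling convention, the correlations are

$$\mathbf S_i\!\cdot\!\mathbf S_j=\frac{\lambda_\mu\lambda_\nu+d^2\cos[2\pi(k_i-k_j)/3]}{w_\mu w_\nu}.$$

Averaging over colorings gives a long-range ordered term plus, up to sublattice factors, the correlation function of the undistorted three-coloring model [2]. A similar coexistence occurs in the quantum XYZ model of Palle and Benton [11], where the anisotropy is in spin space rather than among the bonds.

We next ask whether there are other ground states. The following step controls the count.

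**Lemma.** *Let two triangles share a site $i$ on sublattice $\mu$. Let $j$ be the site of the first triangle on sublattice $\nu$, and $l$ the site of the second on the remaining sublattice $\kappa$. Suppose $w_\nu\ne w_\kappa$. Given $\mathbf S_j$ and $\mathbf S_l$, there are at most two ways to close both triangles. If a solution exists, then $\mathbf S_j$ and $\mathbf S_l$ span a plane, and the only other possible value of $\mathbf S_i$ is the mirror image in that plane.*

*Proof.* Closure requires

$$\mathbf S_i\!\cdot\!\mathbf S_j=\cos\theta_{\mu\nu},\qquad \mathbf S_i\!\cdot\!\mathbf S_l=\cos\theta_{\mu\kappa}.$$

The two angles differ because $w_\nu\ne w_\kappa$, which excludes $\mathbf S_j=\mathbf S_l$. Their sum is $2\pi-\theta_{\nu\kappa}>\pi$, which excludes $\mathbf S_j=-\mathbf S_l$. The two conditions therefore fix the projection of $\mathbf S_i$ on the plane of $\mathbf S_j$ and $\mathbf S_l$. Unit length fixes the normal component up to sign. Equation (3) then determines the last spin of each triangle. ∎

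**Theorem 2.** *Suppose the couplings are in the frustrated range and the weights are not all equal. Fix the boundary spins of a patch.*

*(a) The number of ground states is finite. For $\Lambda_L$, it is at most $2^{L^2}$.*

*(b) If the boundary spins have the form (6), the ground states are exactly the states (6) of the colorings that extend the boundary colors.*

*Proof.* Choose $\nu$ and $\kappa$ with $w_\nu\ne w_\kappa$, and draw the flat Kagomé net with the $\nu$–$\kappa$ chains horizontal. Each triangle has a left site, a right site, and an apex on the third sublattice $\mu$.

Two triangles with a common apex are exchanged by inversion through it. This inversion preserves the sublattices and exchanges left with right. The two left sites therefore lie on different sublattices, as the Lemma requires.

Visit the apexes from left to right. The left site of a triangle is either a boundary site or the right site of a triangle already visited, so its spin is known. There are two kinds of step:

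- If the apex is a boundary site, Eq. (3) determines the right spin.
- If the apex is shared by two triangles, the Lemma leaves at most two choices for the apex and the two right spins.

Prescribed boundary spins on right sites can only eliminate choices. Since $\Lambda_L$ has at most $L^2$ shared apexes, this proves (a).

For (b), we show by induction that every spin produced has the form (6). Consider first a boundary apex. If it had the same color as the left site, their scalar product would exceed the required value by $3d^2/2$ divided by the product of their weights. The colors therefore differ, and Eq. (3) gives the right site the third color.

Now consider a shared apex $i$, with left sites $j$ and $l$.

- If $k_j=k_l$, each of the other two colors at $i$ extends to a coloring of both triangles. These are two distinct solutions, and by the Lemma there is no third.
- If $k_j\ne k_l$, the third color at $i$ gives a solution. The sites $i,j,l$ then have different sublattices and different colors, so $w_\mu\mathbf S_i+w_\nu\mathbf S_j+w_\kappa\mathbf S_l=0$. Thus $\mathbf S_i$ lies in the plane of $\mathbf S_j$ and $\mathbf S_l$ and is its own mirror image. By the Lemma, the solution is unique.

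Every ground state therefore comes from a coloring. The converse is Theorem 1. ∎

There are at most $3^{4L}$ ways to color the boundary of $\Lambda_L$. By (b), the most favorable one admits between $3^{-4L}K_L$ and $K_L$ ground states. Its residual entropy is exactly $\sigma$, independently of the couplings. If $W_L$ is the largest number of ground states for any boundary spins, then

$$0.3791\ldots\le\liminf_{L\to\infty}\frac{\ln W_L}{L^2}\le\limsup_{L\to\infty}\frac{\ln W_L}{L^2}\le\ln2.\tag{8}$$

We have not determined where in this interval the maximum lies.

Theorem 2 also shows what the distortion does remove. In the undistorted model, suitable hexagons of spins can be rotated continuously at no cost [3,10]. By (a), no finite group of spins has any continuous zero-energy motion once the weights are unequal. Ref. [5] argued this for weathervane rotations at generic couplings. Discrete local moves survive, however: exchanging the colors on a two-colored hexagon connects two ground states while changing only six spins.

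The same sweep explains why the coplanar count is small. If all spins lie in a given plane, the two solutions in the Lemma coincide, so the boundary spins determine the whole state. The boundary sites of $\Lambda_L$ lie on a connected ring of fewer than $8L$ triangles, each with two possible senses of rotation. Up to a global rotation in the plane, there are therefore

$$\text{at most }2^{8L}\text{ coplanar ground states}.\tag{9}$$

This agrees with Refs. [5,6], and shows that almost all of the states (6) are non-coplanar.

We now turn to the field dependence, where the colorings can be isolated without fixing any boundary spins. Take the staircase model on a periodic $L\times L$ sample, with $J_2>0$, and add

$$D\sum_i(S_i^z)^2-h\sum_iS_i^z,\qquad D>0.$$

Write $\delta=D/J_2$ and $\eta=c(c-1)/(c+1)$.

**Theorem 3.** *Suppose either that $-2<c<-1$, or that $1<c<2$ and $\delta<(c-1)(2-c)/2$. Put*

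$$h_*=\frac{2D(\delta+c^2+2)}{\sqrt{(\delta-3c)(\delta-\eta)}}.\tag{10}$$

*At $h=h_*$, the ground states have a fixed value of $S^z$ on each sublattice. They are exactly the configurations with these values whose transverse directions follow a coloring, up to a global rotation about $z$. (The A directions are reversed if $c<0$.) The residual entropy is therefore $\sigma$ per cell.*

*There is an $h_1>h_*$ such that, for every other field in $0\le h<h_1$, the number of ground states up to this rotation is at most $2^{8L}$.*

*Proof.* The field $h_*$ is real. If $c<-1$, both $3c$ and $\eta$ are negative. If $1<c<2$, then $\delta<(c-1)(2-c)/2<\eta<3c$, where the middle inequality is equivalent to $(c+2)(c-1)>0$.

Every site belongs to two triangles. Up to a constant, the energy per triangle is

$$\frac{J_2}2\left|c\,\mathbf S_A^\perp+\mathbf S_B^\perp+\mathbf S_C^\perp\right|^2+Q,$$

$$Q=\frac{J_2}2(cz_A+z_B+z_C)^2+\frac12\sum_\mu\left(Dz_\mu^2-hz_\mu\right),$$

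where $z_\mu=S^z_\mu$. The function $Q$ is strictly convex on $\mathbb R^3$. Its gradient vanishes at

$$z_A=x(\delta+2-2c),\qquad z_B=z_C=x(\delta+c^2-c),\qquad x=\frac h{2D(\delta+c^2+2)}.\tag{11}$$

The squared lengths of the transverse terms are then $r_A^2=c^2(1-z_A^2)$ and $r_B^2=r_C^2=1-z_B^2$. Substitution of Eq. (11) gives

$$r_A^2-r_B^2=(c^2-1)\left(1-h^2/h_*^2\right),\tag{12}$$

$$r_B^2\big|_{h=h_*}=\frac{c^2(c+2)\left[(c-1)(2-c)-2\delta\right]}{(c+1)(\delta-3c)(\delta-\eta)}.\tag{13}$$

Equation (13) is positive in both parameter ranges. In the range $-2<c<-1$, the bracket and $c+1$ are both negative.

The quantities $r_A^2$, $r_B^2$ and $4r_B^2-r_A^2$ are linear functions of $h^2$. They are positive at $h=0$, and by Eqs. (12) and (13) they are positive at $h_*$. Hence they are positive on an interval $0\le h<h_1$ with $h_1>h_*$.

On this interval, Eq. (11) is allowed for unit spins, and $r_A,r_B,r_B$ are the sides of a nondegenerate triangle. Both parts of the triangle energy can thus be minimized together. Repeating one minimizing triple throughout the sample attains this minimum everywhere. Consequently, the ground states are precisely those obeying Eq. (11) whose transverse directions satisfy Eq. (3) with weights $(r_A,r_B,r_B)$, after reversing the A directions if $c<0$.

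At $h_*$, Eq. (12) makes the weights equal. Neighboring transverse directions then differ by ±120°, and by connectedness they form a rotated coloring. At any other field in the interval, the weights are unequal. Cutting the sample open into $\Lambda_L$ and applying Eq. (9) gives the bound. ∎

A field can thus restore the full coloring entropy, $0.126\,k_B$ per spin, to a lattice with unequal bonds. The axial magnetization in Eq. (11) is linear in $h$ through $h_*$, so the effect is invisible in the zero-temperature magnetization curve.

These results concern classical spins at zero temperature. They do not say which states fluctuations select. Monte Carlo work on the $J_1$–$J_2$ model finds coplanar correlations and a weak first-order transition at very low temperature [12]. Nor do we claim that either vanadate meets the conditions of Theorem 3, or calculate their transition temperatures.

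What the results establish is that, in the frustrated range, the inequality of $J_1$ and $J_2$ cannot by itself remove the macroscopic classical degeneracy. This is consistent with later experiments. The phases of Ni₃V₂O₈ are described using second-neighbor exchange and spin anisotropy [13,14], and the spectrum of Co₃V₂O₈ using strongly anisotropic exchange over several neighbor shells [15].

## 4. Conclusion

The classical Heisenberg model on the Kagomé staircase retains every three-coloring as an exact ground state for all $J_2>|J_1|/2$. Equal couplings are therefore not necessary for a macroscopic degeneracy. Unequal exchange eliminates continuous local motions and cants the spins out of a common plane, but it leaves the coloring entropy intact. In the ranges of Theorem 3, easy-plane anisotropy removes that entropy, and the field of Eq. (10) restores it. The exact maximum in Eq. (8), and the fate of these states for spin 1 and spin 3/2, remain open.

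**References**

[1] R. J. Baxter, J. Math. Phys. 11 (1970) 784.

[2] D. A. Huse and A. D. Rutenberg, Phys. Rev. B 45 (1992) 7536.

[3] J. T. Chalker, P. C. W. Holdsworth, and E. F. Shender, Phys. Rev. Lett. 68 (1992) 855.

[4] N. Rogado, G. Lawes, D. A. Huse, A. P. Ramirez, and R. J. Cava, Solid State Commun. 124 (2002) 229.

[5] F. Wang, A. Vishwanath, and Y. B. Kim, Phys. Rev. B 76 (2007) 094421.

[6] T. Yavors'kii, W. Apel, and H.-U. Everts, Phys. Rev. B 76 (2007) 064430.

[7] K. Roychowdhury, D. Z. Rocklin, and M. J. Lawler, Phys. Rev. Lett. 121 (2018) 177201.

[8] T. Bilitewski, M. E. Zhitomirsky, and R. Moessner, Phys. Rev. Lett. 119 (2017) 247201.

[9] M. Hering et al., npj Comput. Mater. 8 (2022) 10.

[10] E. F. Shender, V. B. Cherepanov, P. C. W. Holdsworth, and A. J. Berlinsky, Phys. Rev. Lett. 70 (1993) 3812.

[11] G. Palle and O. Benton, Phys. Rev. B 103 (2021) 214428.

[12] H. Masuda, T. Okubo, and H. Kawamura, Phys. Rev. Lett. 109 (2012) 057201.

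[13] G. Lawes et al., Phys. Rev. Lett. 93 (2004) 247201.

[14] M. Kenzelmann et al., Phys. Rev. B 74 (2006) 014429.

[15] Y. Xiao et al., arXiv:2608.08587 (2026).
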